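\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\asdim}{\operatorname{asdim}}

\begin{document}
\title{Trees, Heintze groups, and finite-dimensional hyperbolic actions of solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbott, Balasubramanya, and Rasmussen used ideals in completions and invariant subspaces to classify the cobounded hyperbolic actions of certain abelian-by-cyclic groups. The actions they found take place on trees and Heintze groups. We extend this picture to all metabelian groups and all solvable linear groups, and we determine exactly which actions it describes. A cobounded quasi-parabolic action of a virtually metanilpotent group is equivalent to an action on an $\R$-tree, a Heintze group, or a fiber product of the two if and only if the space has finite asymptotic dimension. No properness is assumed, and the two factors are unique. For metabelian groups we identify the factors with submodules and invariant subspaces. The theorem fails for finitely generated solvable groups of derived length three. In the proof, the Borsuk--Ulam theorem takes the place of local compactness.
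\end{abstract}

\tableofcontents

\section{Introduction}

The cobounded actions of a group $G$ on Gromov hyperbolic spaces, taken up to coarsely equivariant quasi-isometry, form the poset $\mc H(G)$ of \emph{hyperbolic structures} \cite{ABO}. This poset has been computed for several families of solvable groups \cite{Bal,AR,AR2,ABR2}. Abbott, Balasubramanya, and Rasmussen \cite{ABR} explained a number of these computations by commutative algebra. For $G=\gamma^{-1}R\rtimes\Z$, where the ring $R=\Z[\gamma]$ satisfies five axioms, they split the quasi-parabolic structures into two families. The first consists of actions on trees and is governed by the ideals of a completion of $R$ \cite[Theorem 1.1]{ABR}. When $\gamma$ is an expanding integer matrix with a cyclic vector, the second comes from Heintze groups and is governed by invariant subspaces \cite[Theorem 1.2]{ABR}. They ask about general finitely generated metabelian groups, and suggest that closed submodules of completions should classify some of the structures. More recently, Caplinger \cite{Cap} found the same division into two families for groups acting geometrically on horocyclic products, without describing the families.

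For larger groups, such as $\Z\wr\Z$, the poset is far more complicated (see \cite[Section 6]{BFZ}), and trees and Heintze groups do not account for all of it. We show that the only obstruction is dimension. Call a hyperbolic structure \emph{finite-dimensional} if the underlying space has finite asymptotic dimension. Such a space need not be quasi-isometric to a proper one; any $\R$-tree is allowed, for instance.

We need some notation. For a non-zero homomorphism $\chi\colon G\to\R$, let $\mc P_\chi(G)$ be the poset of structures which fix a boundary point with Busemann character a positive multiple of $\chi$. If $G$ is virtually solvable, every structure that is neither elliptic nor lineal lies in some $\mc P_\chi(G)$. Let $\mc F_\chi(G)\subseteq\mc P_\chi(G)$ consist of the finite-dimensional structures.

There are two basic sources of these, described in Section \ref{sec:models}. Actions by similarities on ultrametric spaces give a poset $\mc T_\chi(G)$ of actions on $\R$-trees $T$, which may be taken simplicial if $\chi(G)$ is cyclic. Affine actions on nilpotent Lie groups $L$ give a poset $\mc L_\chi(G)$ of actions on Heintze groups $H=L\rtimes\R$. Both posets include the action on the line given by $\chi$. The spaces $T$ and $H$ have height functions, so we can form their fiber product $T\times_\R H$. For locally finite regular trees these are the millefeuille spaces of Caprace, Cornulier, Monod, and Tessera \cite{CCMT}.

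A group is \emph{metanilpotent} if it has a nilpotent normal subgroup with nilpotent quotient. Metabelian groups are metanilpotent, and by the Lie--Kolchin--Mal'cev theorem every solvable linear group over a field is virtually so.

\begin{thm}\label{thm:main}
Let $G$ be a virtually metanilpotent group and $\chi\colon G\to\R$ a non-zero homomorphism. Then the fiber product defines an isomorphism of posets
\[\mc T_\chi(G)\times\mc L_\chi(G)\longrightarrow\mc F_\chi(G),\qquad ([T],[H])\longmapsto[T\times_\R H].\]
In particular, a quasi-parabolic structure on $G$ contains an action on a tree, a Heintze group, or a fiber product of the two if and only if it is finite-dimensional.
\end{thm}

The group $G$ need not be finitely generated or a semidirect product. For actions on proper spaces, a millefeuille model is provided by \cite[Theorem 7.3]{CCMT}, which rests on the structure theory of locally compact groups. The point of Theorem \ref{thm:main} is that no locally compact group is given, and in general none exists.

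For metabelian groups both factors are algebraic. Let $A$ be an abelian subgroup with $[G,G]\le A\le\ker\chi$, viewed as a $\Z[G/A]$-module, and fix $t\in G$ with $\chi(t)>0$. Let $\Lambda$ and $\Lambda_+$ be the spans in $\Z[G/A]$ of the elements with $\chi\ge0$ and with $\chi>0$, respectively. A \emph{confining subgroup} is a $\Lambda$-submodule $U\le A$ with $A=\bigcup_m t^{-m}U$. Write $U\le_t U'$ if $t^mU\subseteq U'$ for some $m$. The poset defined by this preorder is the poset of confining subgroups \emph{up to multiplication by $t$}.

If $G$ is finitely generated, then so is the module $A$. In that case let $A_0$ be the $\Lambda$-span of a finite generating set, and let $\widehat A=\varprojlim A/t^mA_0$. This completion does not depend on $t$ or on the generators.

\begin{thm}\label{thm:metabelian}
Let $G$ be a metabelian group, with $\chi$ and $A$ as above. Then $\mc F_\chi(G)\cong\mc T_\chi(G)\times\mc L_\chi(G)$, and:
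\begin{enumerate}
\item $\mc T_\chi(G)$ is isomorphic to the opposite of the poset of confining subgroups up to multiplication by $t$;
\item $\mc L_\chi(G)$ is isomorphic to the opposite of the poset of $G$-invariant subspaces $V\le A\otimes\R$ of finite codimension such that the operator of $g$ on $(A\otimes\R)/V$ tends to $0$ as $\chi(g)\to+\infty$;
\item if $G$ is finitely generated and $A_0/\Lambda_+A_0$ is finite, then $\mc T_\chi(G)$ is isomorphic to the opposite of the poset of closed $\Z[G/A]$-submodules of $\widehat A$.
\end{enumerate}
\end{thm}

The hypothesis in part 3 is the analogue of the axiom of \cite{ABR} that $R/(\gamma)$ is finite. The character may have dense image, and then a non-zero $\widehat A$ is not locally compact.

The groups treated in \cite[Theorems 1.1 and 1.2]{ABR} have only finite-dimensional structures, so the descriptions given there are special cases of ours (Section \ref{sec:ABR}). More precisely:

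\begin{cor}\label{cor:cyclic}
Let $G=A\rtimes\langle t\rangle$, where $A$ is a finitely generated $\Z[t^{\pm1}]$-module annihilated by a non-zero polynomial. Let $\chi(A)=0$ and $\chi(t)=1$, and let $E=\{v\in A\otimes\R: t^mv\to0\text{ as }m\to+\infty\}$. Then $\mc P_\chi(G)=\mc F_\chi(G)$, and this poset is isomorphic to the opposite of
\[\{\text{closed submodules of }\widehat A\}\times\{t\text{-invariant subspaces of }E\}.\]
Replacing $t$ by $t^{-1}$ describes $\mc P_{-\chi}(G)$.
\end{cor}

The following examples lie outside this corollary.

\begin{ex}\label{ex:lamp}
Let $G=(\Z/n\Z)\wr\Z^d$ with $n\ge2$, and let $\chi$ be injective on $\Z^d$. Then $\mc F_\chi(G)$ is isomorphic to the poset of subgroups of $\Z/n\Z$. For $d=1$ this is due to Balasubramanya \cite{Bal}. For $d\ge2$, the quasi-parabolic elements are actions on $\R$-trees that branch at a dense set of heights.
\end{ex}

\begin{ex}\label{ex:zwrz}
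Let $G=\Z\wr\Z=\Z[t^{\pm1}]\rtimes\langle t\rangle$, with $\chi$ the projection to $\Z$. Then $\mc L_\chi(G)$ is the poset of monic real polynomials with all roots in $\{0<|z|<1\}$, ordered by divisibility. The poset $\mc T_\chi(G)$ is opposite to the poset of $\Z[t]$-modules between $\Z[t]$ and $\Z[t^{\pm1}]$, up to multiplication by $t$.
\end{ex}

Neither the hypothesis on the space nor the hypothesis on the group can be removed from Theorem \ref{thm:main}.

\begin{prop}\label{prop:sharp}
The group $\Z\wr\Z$ has a quasi-parabolic structure of infinite asymptotic dimension. There is a finitely generated solvable group of derived length three with a quasi-parabolic structure of asymptotic dimension at most two that contains none of the actions $T\times_\R H$.
\end{prop}

We therefore leave two problems open.

\begin{prob}
Describe the infinite-dimensional hyperbolic structures on finitely generated metabelian groups.
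\end{prob}

\begin{prob}
Find model spaces for the finite-dimensional hyperbolic structures on arbitrary solvable groups.
\end{prob}

\subsection{About the proofs}

A quasi-parabolic action gives an action by similarities on the boundary minus the fixed point. A nilpotent normal subgroup $N$ has a dense orbit there, so $N$ carries a finite-dimensional left-invariant metric and a dilation. We must split this metric into a Lie part and an ultrametric part. In the locally compact setting, such results are due to Siebert \cite{Sie}; see also \cite{CKLNO}.

The main difficulty is to produce a one-parameter subgroup from chains with arbitrarily small steps, over whose lengths we have no control. We use the Borsuk--Ulam theorem twice. First, many independent chains would span a cube of large dimension, and this makes the endpoints of fine chains precompact. The idea of multiplying paths goes back to Gleason and Palais \cite{GP}; see also \cite{BZ}. Those papers assume a form of local connectedness, which is not available here. Second, we treat the steps of a chain as beads and divide them into $p$ groups with almost equal products, in the manner of Alon's necklace splitting theorem \cite{Alon}. This yields roots with enough control to assemble a one-parameter subgroup. We then divide by a central vector group and argue by induction.

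\paragraph{Structure of the paper.} Section \ref{sec:background} contains background. Section \ref{sec:models} constructs the model actions and shows that the map in Theorem \ref{thm:main} is an order embedding for every group. Section \ref{sec:examples} treats the examples and Proposition \ref{prop:sharp}. Sections \ref{sec:BU} and \ref{sec:Lie} prove surjectivity. Section \ref{sec:algebra} proves Theorem \ref{thm:metabelian} and Corollary \ref{cor:cyclic}.

\section{Background}\label{sec:background}

Throughout, $\chi\colon G\to\R$ is a non-zero homomorphism, $K=\ker\chi$, and $t\in G$ satisfies $\chi(t)>0$. We write $[g,h]=ghg^{-1}h^{-1}$ and fix a non-principal ultrafilter $\omega$ on the positive integers. The completion of a pseudo-metric space means its Hausdorff completion.

\subsection{Comparing actions}

If $G$ acts isometrically on $X$, a subset $S\subseteq G$ is \emph{$X$-bounded} if $Sx$ is bounded for $x\in X$. By the Schwarz--Milnor argument \cite[Lemma 3.11]{ABO}, a cobounded action on a length space $X$ is equivalent to the action on the Cayley graph of an $X$-bounded generating set. So for two such actions, $X\preceq X'$ if and only if every $X'$-bounded set is $X$-bounded.

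We use the following hyperbolicity criterion.

\begin{prop}[{\cite[Theorem 4.1 and Proposition 4.6]{CCMT}}]\label{prop:confining}
Let $Q\subseteq K$ be symmetric, with $1\in Q$, $tQQt^{-1}\subseteq Q$, and $K=\bigcup_m t^{-m}Qt^m$. Then the Cayley graph of $K\rtimes\langle t\rangle$ with respect to $Q\cup\{t^{\pm1}\}$ is hyperbolic. The action is quasi-parabolic if $tQt^{-1}\ne Q$.
\end{prop}

Moving the letters $t^{\pm1}$ of a word to the right shows that a set is bounded in this graph if and only if it lies in $t^{-m}Qt^m\cdot\{t^j:|j|\le m\}$ for some $m$.

\subsection{The action on the boundary}

Suppose $G$ acts on a hyperbolic space $X$ and fixes $\xi\in\partial X$. Let $b$ be a Busemann function that decreases towards $\xi$. The \emph{Busemann character} is the homogeneous quasi-morphism whose value at $g$ is uniformly close to $b(gx)-b(x)$. It is a homomorphism when $G$ is amenable, and it is non-zero exactly on the loxodromic elements \cite[Section 3]{CCMT}.

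\begin{defn}
A \emph{$\chi$-space} is a complete metric space $Y$ with an action of $G$ such that
\[d(gy,gy')=e^{-c\chi(g)}d(y,y')\]
for some constant $c>0$, and such that the unique fixed point $o$ of $t$ has a dense orbit.
\end{defn}

\begin{lem}\label{lem:boundary}
Let $[X]\in\mc P_\chi(G)$.
\begin{enumerate}
\item[(a)] There is a $\chi$-space $Y$ such that $S\subseteq G$ is $X$-bounded if and only if $\chi(S)$ and $So$ are bounded.
\item[(b)] We have $\asdim(Ko)\le\asdim X$.
\item[(c)] If $[X']\in\mc P_\chi(G)$ and every $X'$-bounded subset of $[G,G]$ is $X$-bounded, then $X\preceq X'$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $X$ geodesic, and scale $\chi$ to be the Busemann character. The Gromov product $(x|x')_b=\frac12(b(x)+b(x')-d(x,x'))$ extends to $X\cup\partial X\setminus\{\xi\}$ and satisfies the usual hyperbolicity inequality. For small $c>0$ there is a metric $d_0$ on $\partial X\setminus\{\xi\}$ comparable to $e^{-c(\cdot|\cdot)_b}$; see \cite[Chapter 3]{BS}. Each $g$ adds $\chi(g)+O(1)$ to Gromov products. Hence
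\[d(y,y')=\sup_{g\in G}e^{c\chi(g)}d_0(gy,gy')\]
is a metric comparable to $d_0$, and $g$ scales it by $e^{-c\chi(g)}$. Let $o\ne\xi$ be the second fixed point of $t$, and let $Y$ be the completion of $Go$.

Fix $x\in X$. We have $(x|o)_b=O(1)$, $(gx|go)_b=\chi(g)+O(1)$, and $(x|gx)_b\le\min\{0,\chi(g)\}+O(1)$. The hyperbolicity inequality for $x,o,go,gx$ now gives
\[d(x,gx)=\chi(g)-2\min\{0,\chi(g),(o|go)_b\}+O(1).\]
This proves (a). The left-invariant pseudo-metrics on $K$ induced by $X$ and $Y$ have the same bounded sets, so they are coarsely equivalent. This proves (b).

For (c), let $S$ be $X'$-bounded. Then $\chi(S)$ is bounded, and $\{[g,t]:g\in S\}$ is $X'$-bounded, hence $X$-bounded. The map $gtg^{-1}$ of $Y$ fixes $go$ and has ratio $\lambda=e^{-c\chi(t)}<1$. So $(1-\lambda)d(o,go)\le d(o,[g,t]o)$, and $S$ is $X$-bounded by (a).
\end{proof}

\begin{lem}\label{lem:dense}
Let $G$ act by homeomorphisms on a metric space, and suppose $t^my\to o$ for all $y$. If $N$ is normal in $G$ and $G/N$ is virtually nilpotent, then $No$ is dense in $Go$.
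\end{lem}

\begin{proof}
Note that $t$ fixes $o$. Choose a finite index normal subgroup $G_1\ge N$ with $G_1/N$ nilpotent, and replace $t$ by a power in $G_1$. Put $G_0=G$ and $G_{j+1}=[G_j,G_1]$ for $j\ge1$. If $g\in G_j$, then $[g,t^m]\in G_{j+1}$ and $[g,t^m]o=gt^m(g^{-1}o)\to go$. So $G_{j+1}o$ is dense in $G_jo$. Finally, $G_j\le N$ for large $j$.
\end{proof}

\subsection{Dimension}

Recall that $\asdim Y\le n$ if for every $r$ there is a partition of $Y$ into uniformly bounded pieces such that each set of diameter at most $r$ meets at most $n+1$ pieces \cite{BD}. We will work with a small-scale version.

\begin{defn}
A pseudo-metric space has \emph{property $(D_n)$} if for every bounded subset $B$ and every $\delta>0$, there are $\eps>0$ and a partition of $B$ into pieces of diameter at most $\delta$ such that each subset of $B$ of diameter at most $\eps$ meets at most $n+1$ pieces.
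\end{defn}

This property passes to subspaces and to bi-Lipschitz images. It passes to completions, by pulling back a partition along a map that moves each point very little. If $Y$ has a bijective similarity of ratio less than $1$ and $\asdim Y\le n$, then $Y$ has $(D_n)$. Thickening the pieces shows that compact subsets of a metric space with $(D_n)$ have covering dimension at most $n$. In particular, such a space contains no topological cube of dimension greater than $n$.

\section{Generalities on trees and Heintze groups}\label{sec:models}

In this section $G$ is an arbitrary group.

\subsection{Trees}

Let $D$ be an ultrametric $\chi$-space. Raising the metric to a power, we may assume $c=1$. Let $T(D)$ be the quotient of $D\times\R$ in which $(y,s)$ and $(y',s)$ are identified when $d(y,y')\le e^{-s}$. This is the usual $\R$-tree of a valuation, as in \cite[Section 7]{ABR}. We call $s$ the \emph{height}, and we let $G$ act isometrically by $g(y,s)=(gy,s+\chi(g))$.

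A set $S$ is $T(D)$-bounded if and only if $\chi(S)$ and $So$ are bounded. In particular, every bounded subset of $K$ fixes a point $(o,s)$. If $\chi(G)$ is cyclic, rounding distances up into $e^{\chi(G)}$ gives an equivalent action on a simplicial tree. We define $\mc T_\chi(G)$ to be the poset of equivalence classes of the actions on the trees $T(D)$.

\subsection{Heintze groups}

Let $L$ be a simply connected nilpotent Lie group; we identify its automorphisms with those of its Lie algebra. A \emph{contracting action} of $G$ on $L$ is an action by affine maps $gx=c_g\beta_g(x)$, with $c_g\in L$ and $\beta_g\in\operatorname{Aut}(L)$, such that $\beta_g\to0$ as $\chi(g)\to+\infty$. Then $\beta$ is a homomorphism, and it is bounded wherever $\chi$ is bounded. A power of $t$ contracts a left-invariant Riemannian metric, so $t$ has a unique fixed point. After conjugating by a translation, we always assume that this point is $1$.

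\begin{lem}
Given a contracting action, there is a derivation $\Delta$ with negative real eigenvalues and a left-invariant Riemannian metric on $H(L)=L\rtimes_{e^{s\Delta}}\R$ for which $g(x,s)=(gx,s+\chi(g))$ is an isometry for every $g\in G$.
\end{lem}

\begin{proof}
By the Jordan decomposition in the real algebraic group $\operatorname{Aut}(L)$, we have $\beta_t=\kappa e^{\chi(t)\Delta}$. Here $\Delta$ is a derivation with real eigenvalues, and $\kappa$ commutes with $\Delta$ and generates a bounded group. The eigenvalues are negative because $\beta_t^m\to0$.

For fixed $g$, the automorphisms $\beta_{t^mgt^{-m}}$, $m\in\Z$, are bounded. Hence so are $e^{m\chi(t)\operatorname{ad}\Delta}(\beta_g)$. Since $\operatorname{ad}\Delta$ has real eigenvalues, $\beta_g$ commutes with $\Delta$. Therefore $\kappa_g=\beta_ge^{-\chi(g)\Delta}$ defines a homomorphism. Writing $g=t^mg'$ with $0\le\chi(g')<\chi(t)$ shows that its image is bounded.

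Choose an inner product on the Lie algebra of $L$ invariant under all $\kappa_g$, and make $\partial_s$ a unit vector orthogonal to it. Then $g$ acts as the isometric automorphism $(x,s)\mapsto(\kappa_g(x),s)$ followed by left translation by $(c_g,\chi(g))$.
\end{proof}

If $L\ne1$, then $H(L)$ is a Heintze group, and our metric is bi-Lipschitz to a negatively curved one \cite{Hei}. If $L=1$, it is a line. A set $S$ is $H(L)$-bounded if and only if $\chi(S)$ is bounded and the orbit $S\cdot1\subseteq L$ is relatively compact. The group $K$ preserves the left-invariant Riemannian distance $d_L$ given by the chosen inner product. We define $\mc L_\chi(G)$ to be the poset of equivalence classes of the actions on $H(L)$ for which $G\cdot1$ is dense in $L$.

\begin{lem}\label{lem:approx}
Consider a contracting action on $L$. Let $U\le K$ be a subgroup with $tUt^{-1}\le U$ and $K=\bigcup_m t^{-m}Ut^m$. Then $U\cdot1$ is dense in $K\cdot1$.
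\end{lem}

\begin{proof}
The closure $O$ of $U\cdot1$ is an orbit of a closed group of isometries of $(L,d_L)$, so it is a closed submanifold. We have $tO\subseteq O$, and $tO$ is open and closed in $O$ because $t$ is a diffeomorphism. Thus $t$ maps the component of $1$ in $O$ onto itself. Every point of $O$ is carried into this component by a power of $t$, so $O$ is connected and $tO=O$. Hence $O$ contains $t^{-m}Ut^m\cdot1$ for all $m$.
\end{proof}

\subsection{Fiber products}

For $T=T(D)$ and $H=H(L)$, let $T\times_\R H\subseteq T\times H$ be the set of pairs of points of equal height. We give it the length metric induced by $\max\{d_T,d_H\}$.

\begin{prop}\label{prop:embedding}
The fiber product defines an order embedding $\mc T_\chi(G)\times\mc L_\chi(G)\to\mc F_\chi(G)$.
\end{prop}

\begin{proof}
Let $Z=T\times_\R H$. To join two points of $Z$, first follow a geodesic of $H$ while moving along a vertical line of $T$. Then follow a geodesic of $T$ while moving along a vertical line of $H$. This shows that
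\[\max\{d_T,d_H\}\le d_Z\le d_T+2d_H.\]
So a set is $Z$-bounded if and only if it is both $T$-bounded and $H$-bounded. Also $\asdim Z<\infty$, because this holds for $T$, for $H$ \cite{Roe}, and hence for $T\times H$ \cite{BD}.

Let $U\le K$ be the stabilizer of $(o,0)\in T$. By Lemma \ref{lem:dense}, $K$ is transitive on the points of $T$ of height $0$. By Lemmas \ref{lem:dense} and \ref{lem:approx}, $U\cdot1$ is dense in $L$. So $K$ has a dense orbit in the set of points of $Z$ of height $0$.

Replace $t$ by a power that contracts $d_L$ by a factor of at least $2$. The group $K\rtimes\langle t\rangle$ acts coboundedly on $Z$, and
\[Q=\{u\in U:d_L(1,u\cdot1)\le1\}\]
satisfies the hypotheses of Proposition \ref{prop:confining}. The resulting Cayley graph and $Z$ define the same bounded subsets of $K\rtimes\langle t\rangle$, so $Z$ is hyperbolic. Any two downward vertical rays of $Z$ approach each other, so $G$ fixes their common endpoint and the height is a Busemann function. Thus $[Z]\in\mc F_\chi(G)$. Taking one factor to be a line shows that $[T],[H]\in\mc F_\chi(G)$.

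Let $Z'=T'\times_\R H'$ be another fiber product, with corresponding $L'$, $U'$, $Q'$. If $T\preceq T'$ and $H\preceq H'$, then $Z\preceq Z'$. Conversely, suppose $Z\preceq Z'$.

Since $U'\cdot1$ is dense in the connected space $L'$, the set $Q'$ generates $U'$. As $Q'$ is $T$-bounded, it fixes a point of $T$, and hence so does $U'$. Every $T'$-bounded subset of $K$ lies in a conjugate of $U'$, so $T\preceq T'$ by Lemma \ref{lem:boundary}(c).

Let $\Omega\subseteq L'$ be an open ball. The set $\{u\in U':u\cdot1\in\Omega\}$ is $Z'$-bounded, so it moves $1\in L$ a bounded distance. By Lemma \ref{lem:approx} applied to $L'\times L$, the same is true of $\{h\in K:h\cdot1\in\Omega\}$. So $H\preceq H'$ by Lemma \ref{lem:boundary}(c).
\end{proof}

\section{Examples}\label{sec:examples}

Here we apply the theorems and prove Proposition \ref{prop:sharp}. The later sections do not depend on this one.

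\subsection{The groups of Abbott, Balasubramanya, and Rasmussen}\label{sec:ABR}

Let $G=\gamma^{-1}R\rtimes\langle t\rangle$ be as in \cite[Theorem 1.1]{ABR}, with $\chi(t)=1$. Since $R/(\gamma)$ is finite, some positive integer lies in $\gamma\Z[\gamma]$, so Corollary \ref{cor:cyclic} applies. We have $A_0=R$ and $\widehat A=\gamma^{-1}\widehat R$. The closed submodules of $\widehat A$ are its ideals, because $\widehat R$ is compact and Noetherian.

Moreover $E=0$. Otherwise some ring homomorphism $R\to\C$ would send $\gamma$ into the open unit disk. The axiom that base-$\gamma$ expansions are eventually periodic would make its image bounded, although the image contains $\Z$. We recover the description of $\mc P_\chi(G)$ by ideals and simplicial trees. The corollary also computes $\mc P_{-\chi}(G)$, which that theorem leaves undetermined.

If $G$ is the ascending HNN extension of $\Z^n$ by any expanding matrix, then for the character $-\chi$ we get $\widehat A=0$ and $E=\R^n$. So $\mc P_{-\chi}(G)$ consists of actions on Heintze groups and is classified by the invariant subspaces of $\R^n$, as in \cite[Theorem 1.2]{ABR}.

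\subsection{Wreath products}

In Example \ref{ex:lamp}, take $A=(\Z/n\Z)[\Z^d]$. Then $A\otimes\R=0$ and $A_0/\Lambda_+A_0=\Z/n\Z$. The ring $\widehat A$ consists of formal series with only finitely many terms below each value of $\chi$. If $n$ is a power of a prime $p$, then $\widehat A/p\widehat A$ is a field, so the ideals of $\widehat A$ are the closed ideals $(p^i)$. The example follows from Theorem \ref{thm:metabelian} and the Chinese Remainder Theorem, since the poset of subgroups of $\Z/n\Z$ is isomorphic to its opposite.

Example \ref{ex:zwrz} follows from Theorem \ref{thm:metabelian}, since $\R[t^{\pm1}]$ is a principal ideal domain. Next, give $A=\Z[t^{\pm1}]$ the norm $\|\sum a_it^i\|=\sum|a_i|2^{-i}$. Proposition \ref{prop:confining} applies to the unit ball. A subset of $A$ is bounded in the resulting Cayley graph if and only if it is bounded in norm. So $\Z^m$ embeds coarsely in this graph for every $m$. This proves the first part of Proposition \ref{prop:sharp}.

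\subsection{A group of derived length three}

Let $B=\Z[1/2]$, and write the elements of the group ring $\mathbb F_2[B]$ as finite sums of monomials $x^b$. Form an $\R$-tree $Y$ from $\mathbb F_2[B]\times\R$ by identifying $(f,s)$ with $(f',s)$ when all exponents in $f-f'$ are at least $s$. The group $K=\mathbb F_2[B]\rtimes B$ acts isometrically on $Y$, where $b\in B$ sends $(f,s)$ to $(x^bf,s+b)$. It is normalized by the similarity $t(f(x),s)=(f(x^{1/2}),s/2)$, which fixes $o=(0,0)$. The group
\[G=K\rtimes\langle t\rangle\cong\mathbb F_2[B]\rtimes BS(1,2)\]
is finitely generated and has derived length three.

Apply Proposition \ref{prop:confining} to $Q=\{h\in K:d(o,ho)\le1\}$, and let $X$ be the Cayley graph. The subspace $K\subseteq X$ is coarsely equivalent to $Ko\subseteq Y$, so its asymptotic dimension is at most $1$. The Hurewicz-type theorem of \cite{BD2} says that a Lipschitz map from a geodesic space lowers asymptotic dimension by at most $n$ if, for each radius, the preimages of balls have asymptotic dimension at most $n$ uniformly. Applied to the exponent of $t$, it gives $\asdim X\le2$.

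Suppose $X$ is equivalent to some $T\times_\R H$. The image of $K$ in the abelianization of $G$ is finite, so $K$ preserves heights. The bounded set $Q$ generates $K$, so $K$ fixes a point of $T$. Thus a subset of $K$ is $X$-bounded if and only if it is $H$-bounded. As $H$ is proper, there is one bounded subset of $K$ such that every bounded subset is covered by finitely many of its left translates.

However, for each positive integer $R$, the infinitely many points $(x^b,2R)$ with $b\in B\cap(0,R)$ lie in $Ko$. They are at distance $2R$ from $o$ and more than $2R$ from each other. This is a contradiction for large $R$, and Proposition \ref{prop:sharp} is proved.

\section{Scaled groups: compactness and one-parameter subgroups}\label{sec:BU}

\begin{defn}
A \emph{scaled group} is a group $N$ with a left-invariant pseudo-metric $d$ and an automorphism $\alpha$ that multiplies $d$ by a constant $\lambda\in(0,1)$. We write $|g|=d(1,g)$ and $B_r=\{g:|g|\le r\}$. We denote by $N(r)$ the subgroup generated by $B_r$, and by $\ol N$ the completion of $N$.
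\end{defn}

Conjugation need not be continuous, so $\ol N$ is only a metric space on which $N$ and $\alpha$ act. If $N(1)$ is bounded, then by scaling there is a constant $C$ with $N(r)\subseteq B_{Cr}$ for all $r$.

In this section $P$ is a scaled group with $(D_n)$ such that $P(1)$ is unbounded and, for some constant $C$,
\begin{equation}\label{eq:almost}
[P(r),P(r)]\subseteq B_{Cr}\quad\text{for all }r>0.
\end{equation}
Thus reordering a product of any number of elements of $P(r)$ moves it by at most $Cr$. For $g,h,g',h'\in P(r)$ we get
\[d(gh,g'h')\le d(g,g')+d(h,h')+Cr,\qquad d(g^{-1},g'^{-1})\le d(g,g')+Cr,\qquad d(gh,hg)\le Cr.\]
Letting $r\to0$, we see that the group operations pass to the limit on
\[I=\bigcap_{r>0}\ol{P(r)}\subseteq\ol P.\]
This makes $I$ a complete abelian group with an invariant metric, on which $\alpha$ is an automorphism. We write $I$ additively. The goal of this section is the following.

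\begin{prop}\label{prop:vector}
The group $I$ contains a subgroup $W\cong\R^d$, with $d\ge1$ and $\alpha(W)=W$, on which the metric is proper and induces the usual topology.
\end{prop}

\subsection{A coincidence lemma}

For a prime $p$, put $k=(p-1)(2n+1)$ and let $\Sigma_p$ be the join of $k+1$ copies of $\Z/p\Z$. Its points are formal sums $\sum_{j=0}^ks_jc_j$, where $c_j\in\Z/p\Z$, $s_j\ge0$, and $\sum s_j=1$. It is $(k-1)$-connected, and $\Z/p\Z$ acts on it by shifting all the $c_j$. By Dold's form of the Borsuk--Ulam theorem \cite{Dold}, there is no equivariant map from $\Sigma_p$ to a sphere $S^{k-1}$ with a free linear action.

A possibly discontinuous map $F$ on $\Sigma_p$ has \emph{jumps at most $\eps$} if there is $\eta>0$ such that points within $\eta$ of each other have images within $\eps$ of each other.

\begin{lem}\label{lem:coincidence}
For every prime $p$ and $\delta>0$ there is $\eps>0$ with the following property. If $F\colon\Sigma_p\to B_2$ has jumps at most $\eps$, then the image of some $\Z/p\Z$-orbit has diameter at most $\delta$.
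\end{lem}

\begin{proof}
Apply $(D_n)$ to $B_2$ and $\delta/3$, and take $\eps\le\delta/3$. Triangulate $\Sigma_p$ so finely that the image of each simplex has diameter at most $\eps$. Label each vertex $v$ by the piece containing $F(v)$. A simplex carries at most $n+1$ labels, so the labeling defines a simplicial map onto a finite complex of dimension at most $n$. Embedding this complex gives a continuous map $f\colon\Sigma_p\to\R^{2n+1}$.

The map $f$ is constant on some orbit. Otherwise, projecting $(f(cs))_{c\in\Z/p\Z}$ to the orthogonal complement of the diagonal in $(\R^{2n+1})^p$ and normalizing would contradict Dold's theorem. The smallest simplices containing the points of this orbit all carry the same labels. So $F$ maps the orbit into the $\eps$-neighborhood of a single piece.
\end{proof}

\subsection{Compactness}

An \emph{$\eps$-chain} is a finite sequence whose consecutive terms are within $\eps$ of each other. Let $\Theta_\eps$ be the set of endpoints of $\eps$-chains in $B_1$ that start at the identity.

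\begin{lem}\label{lem:compact}
For every $\delta>0$ there is $\eps>0$ such that $\Theta_\eps$ is covered by finitely many balls of radius $\delta$.
\end{lem}

\begin{proof}
Suppose this fails for some $\delta\le1$. Let $k=2n+1$, choose a power $\mu=\lambda^m\le\delta/8$, and let $\eps$ be small. The set $\alpha^{mj}(\Theta_\eps)$ is not covered by finitely many balls of radius $\delta\mu^j$. So for $j=0,\dots,k$ we can successively choose $\eps$-chains $\gamma_j\subseteq B_{\mu^j}$ from $1$ to points $x_j$ such that
\begin{equation}\label{eq:far}
d\bigl(x_j,\,y_0^{\pm1}\cdots y_{j-1}^{\pm1}\bigr)>\delta\mu^j\quad\text{for all }y_i\in\gamma_i\text{ and all signs}.
\end{equation}

Parametrize $\gamma_j$ as a step function on $[0,1]$. Identify $\Sigma_2$ with the boundary of $[-1,1]^{k+1}$ with its antipodal action, and put
\[F(s)=\gamma_0(s_0^+)\cdots\gamma_k(s_k^+)\in B_2,\qquad s_j^+=\max\{s_j,0\}.\]
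All factors lie in $P(\eps)$, so $F$ has jumps at most $(k+1+C)\eps$ by \eqref{eq:almost}. If $\eps$ was chosen small enough, then $C\eps\le\delta\mu^k/4$, and Lemma \ref{lem:coincidence} provides $s$ with $d(F(s),F(-s))\le\delta\mu^k/4$.

Up to reordering, $F(-s)^{-1}F(s)$ is a product $\prod_i\gamma_i(|s_i|)^{\pm1}$. Choose $j$ with $|s_j|=1$, and solve for $x_j=\gamma_j(1)$. We find that the distance from $x_j$ to one of the products in \eqref{eq:far} is at most
\[\delta\mu^k/4+\sum_{i>j}\mu^i+C\eps\le\tfrac34\delta\mu^j.\]
This is a contradiction.
\end{proof}

\subsection{Roots}

Let $\eps_i=1/(i+1)$. The group $P(\eps_i)$ is unbounded, so there is a least $l_i$ such that some product of $l_i$ elements of $B_{\eps_i}$ has length greater than $1/2$. For $0<\theta\le1$, let $E_{\theta,i}$ be the set of products of at most $\theta l_i$ elements of $B_{\eps_i}$, including the empty product. By the minimality of $l_i$, we have $E_{\theta,i}\subseteq\Theta_{\eps_i}$. Define
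\[E_\theta=\{y\in\ol P:\lim\nolimits_\omega d(y,E_{\theta,i})=0\}.\]

By Lemma \ref{lem:compact}, every sequence $z_i\in E_{\theta,i}$ is totally bounded, so it has an $\omega$-limit in $E_\theta$. The set $E_\theta$ is closed and lies in the closure of every $\Theta_\eps$, so it is a compact subset of $I$. The sets $E_\theta$ are symmetric and increase with $\theta$. We have $E_1\neq\{0\}$, and
\begin{equation}\label{eq:add}
E_\theta+E_{\theta'}\subseteq E_{\theta+\theta'}\quad\text{when }\theta+\theta'\le1.
\end{equation}

\begin{lem}\label{lem:roots}
If $z\in E_\theta$ and $m\ge1$ is an integer, then $z=mz'$ for some $z'\in E_{\theta/m}$.
\end{lem}

\begin{proof}
It suffices to treat a prime $m=p$. Write $z=\lim_\omega z_i$ with $z_i\in E_{\theta,i}$. Fix $i$, and write $z_i=g_1\cdots g_l$ with $g_a\in B_{\eps_i}$ and $l\le\theta l_i$.

A point $s=\sum s_jc_j$ of $\Sigma_p$ cuts $(0,1]$ into consecutive half-open intervals of lengths $s_0,\dots,s_k$ and colors $c_0,\dots,c_k$. Give the factor $g_a$ the color of the point $a/l$. Let $F(s)\in B_1$ be the ordered product of the factors of color $0$.

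Under a small change of $s$, a factor can change color only if $a/l$ is close to one of the $k+1$ right endpoints. So a uniformly small change affects at most $k+1$ factors, and $F$ has jumps at most $(k+1+C)\eps_i$. Along an orbit, the values of $F$ are the products of the $p$ color classes of one coloring. By Lemma \ref{lem:coincidence}, we can choose the coloring so that these $p$ products are within $\delta_i$ of each other, where $\delta_i\to0$.

One of the products, say $z_i'$, has at most $l/p$ factors. Let $z'=\lim_\omega z_i'\in E_{\theta/p}$. All $p$ products converge to $z'$ along $\omega$, and multiplying them together gives an element within $C\eps_i$ of $z_i$. Hence $pz'=z$.
\end{proof}

\begin{lem}\label{lem:oneparam}
There is a non-trivial continuous homomorphism $\R\to I$.
\end{lem}

\begin{proof}
By \eqref{eq:add}, $E_0=\bigcap_{\theta>0}E_\theta$ is a compact group. It is divisible by Lemma \ref{lem:roots} and compactness, so its Pontryagin dual is torsion-free. If $E_0\ne0$, the dual has a non-zero homomorphism to $\R$, and dualizing gives the lemma.

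If $E_0=0$, then the diameter of $E_\theta$ tends to $0$ with $\theta$. Choose $0\ne z_1\in E_1$, and then choose $z_m\in E_{1/m!}$ with $mz_m=z_{m-1}$. The rule $\phi(a/m!)=az_m$ defines a non-trivial homomorphism $\phi\colon\Q\to I$. By \eqref{eq:add}, $\phi(\theta)\in E_\theta$ for rational $0<\theta\le1$. So $\phi$ is uniformly continuous and extends to $\R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vector}]
The continuous homomorphisms $\R\to I$ form a non-zero real vector space $\mc W$, with $(a\phi)(s)=\phi(as)$. The homomorphism $\exp\colon\phi\mapsto\phi(1)$ is continuous on each finite-dimensional subspace. Its kernel there is closed and contains no line, so it is discrete. Thus $\exp$ embeds a small cube of that subspace in $\ol P$. It follows that $\dim\mc W\le n$.

The automorphism $\alpha$ acts linearly on $\mc W$. The function $\nu(\phi)=\max_{|s|\le1}|\phi(s)|$ is continuous, positive away from $0$, and non-decreasing along rays. So it is bounded below outside each neighborhood of $0$. Since $\nu(\alpha\phi)=\lambda\nu(\phi)$, we get $\alpha^m\to0$ on $\mc W$. The kernel of $\exp$ is discrete and $\alpha$-invariant, so it is trivial.

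Put $W=\exp\mc W$. Some compact subset of $\mc W\setminus\{0\}$ meets every non-zero $\alpha$-orbit, and $|\exp\phi|$ lies between two positive constants on it. By scaling, $|\exp\phi|\to0$ only when $\phi\to0$, and $|\exp\phi|\to\infty$ when $\phi\to\infty$.
\end{proof}

\section{Elements of $\mc F_\chi(G)$: Lie models}\label{sec:Lie}

We borrow the following name from the theory of approximate groups \cite{Hru}.

\begin{defn}
A \emph{Lie model} for a scaled group $N$ is a homomorphism $\pi$ from $N$ to a simply connected nilpotent Lie group $L$ such that, for every $r>0$:
\begin{itemize}
\item[(M1)] $\pi(B_r)$ is relatively compact;
\item[(M2)] $\pi(N(r))$ is dense in $L$;
\item[(M3)] every subset of $N(r)$ with relatively compact image is bounded.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:model}
Let $\pi\colon N\to L$ be a Lie model.
\begin{enumerate}
\item[(a)] If $\phi$ is an automorphism of $N$ such that $\phi$ and $\phi^{-1}$ preserve bounded sets, then $\pi\phi=\phi_*\pi$ for a unique automorphism $\phi_*$ of the Lie group $L$.
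\item[(b)] The closures of the sets $\pi(B_r)$ form a basis of neighborhoods of the identity. In particular, $\pi$ is uniformly continuous for a left-invariant Riemannian metric on $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider the closure of $\{(\pi(g),\pi\phi(g)):g\in N(r)\}$ in $L\times L$. Its first projection is proper by (M3) and (M1), and hence onto by (M2). The kernel of this projection is a compact subgroup of $L$, so it is trivial. The closure is therefore the graph of a continuous endomorphism. By (M2), this endomorphism is independent of $r$ and unique. Applying the same argument to $\phi^{-1}$ gives its inverse.

(b) Let $\Omega$ be a relatively compact open neighborhood of the identity. By (M3), $N(1)\cap\pi^{-1}(\Omega)$ lies in some $B_R$, and then $\Omega\subseteq\ol{\pi(B_R)}$ by (M2). Applying powers of $\alpha_*$ shows that every $\ol{\pi(B_r)}$ is a neighborhood of the identity. These sets shrink to the identity, because $m\log\pi(B_{1/m})\subseteq\log\pi(B_1)$.
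\end{proof}

\begin{thm}\label{thm:model}
Every nilpotent scaled group with $(D_n)$ has a Lie model.
\end{thm}

The proof is an induction, whose steps are the next three lemmas. For a scaled group $N$ with $(D_n)$, let $m(N)\le n$ be the largest dimension of a topological cube in $\ol N$. A \emph{central vector group} in $N$ is a central subgroup $W\cong\R^d$, with $d\geq 1$ and $\alpha(W)=W$, on which the pseudo-metric is a proper metric inducing the usual topology. The quotient $N/W$ is then a scaled group, with $|gW|=\inf_{w\in W}|gw|$.

\subsection{Adjoining and removing a central vector group}

\begin{lem}\label{lem:adjoin}
Let $N$ be a nilpotent scaled group with $(D_n)$ such that $N(1)$ is unbounded. Then $N$ is a dense, bi-Lipschitz embedded subgroup of a nilpotent scaled group $N'$ that contains a central vector group.
\end{lem}

\begin{proof}
The terms $N=N_1\ge\dots\ge N_{c+1}=1$ of the lower central series are scaled groups. Let $P=N_i$ be the last one for which $N_i(1)$ is unbounded.

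Fix $r$, and consider the commutators $[y_j,[\dots,[y_1,x]\dots]]$ with $x\in B_r\cap P$, $y_1,\dots,y_j\in B_r$, and $1\le j\le c$. They lie in $N_{i+1}\cap B_{4^cr}$. The subgroup they generate is normal in $N(r)$, since $yuy^{-1}=[y,u]u$, and $P(r)$ is central in $N(r)$ modulo this subgroup. As $N_{i+1}(1)$ is bounded, there is a constant $C$ with
\begin{equation}\label{eq:central}
[N(r),P(r)]\subseteq N_{i+1}(4^cr)\subseteq B_{Cr}\quad\text{for all }r>0.
\end{equation}
In particular, $P$ satisfies \eqref{eq:almost}. Let $W\subseteq\ol P\subseteq\ol N$ be given by Proposition \ref{prop:vector}.

On the direct product $N'=N\times W$, define
\[d'\bigl((g,w),(g',w')\bigr)=\sup_{v\in W}d\bigl(g(w+v),\,g'(w'+v)\bigr),\]
using the action of $N$ on $\ol N$. We claim that
\[d(gw,g'w')\le d'\bigl((g,w),(g',w')\bigr)\le(1+C)\,d(gw,g'w').\]
The first inequality is clear. For the second, write $w,w',v$ as limits of $w_j,w_j',v_j\in P(1/j)$, and put $u_j=(gw_j)^{-1}g'w_j'$. Then $|u_j|\to d(gw,g'w')$, and \eqref{eq:central} gives
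\[d\bigl(g(w+v),g'(w'+v)\bigr)=\lim_j|v_j^{-1}u_jv_j|\le\lim_j\bigl(|u_j|+C\max\{|u_j|,1/j\}\bigr).\]

So $d'$ is a left-invariant pseudo-metric, and $\alpha\times\alpha$ scales it by $\lambda$. It restricts to the given metric on $W$. By the claim, $N$ is dense and bi-Lipschitz embedded in $N'$.
\end{proof}

\begin{lem}\label{lem:quotient}
If $N$ has $(D_n)$ and $W$ is a central vector group in $N$, then $N/W$ has $(D_n)$ and $m(N/W)<m(N)$.
\end{lem}

\begin{proof}
We construct a section over the ball of radius $R$ in $N/W$ by taking centers of mass. Let $\psi(g)=\max\{0,R+2-|g|\}$. For $g\in N$ with $|gW|\le R$, put
\[c(g)=\frac{\int_W\psi(gw^{-1})\,w\,dw}{\int_W\psi(gw^{-1})\,dw}\in W.\]
The denominator is at least the volume of $W\cap B_{1/2}$. If also $|g|\le R+2$, then both integrands are supported in the compact set $W\cap B_{2R+4}$. Since $W$ is central, $\psi(gw^{-1})$ is $1$-Lipschitz in $g$. So on such $g$, the map $c$ is bounded and uniformly continuous.

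We have $c(gw)=c(g)w$, so $\sigma(gW)=g\,c(g)^{-1}$ is a well-defined section. It is bounded, and it is uniformly continuous because nearby cosets have nearby representatives in $B_{R+2}$. It does not decrease distances. Pulling back partitions along $\sigma$ proves $(D_n)$ for $N/W$.

Let $J$ be a topological cube in $\ol{N/W}$. For large $R$, the section $\sigma$ extends continuously to $J$. The group $W$ acts on $\ol N$ with $d(y,wy)=|w|$, and it preserves the fibers of $\ol N\to\ol{N/W}$. Hence $(w,y)\mapsto w\sigma(y)$ is a continuous injection $W\times J\to\ol N$. This gives $m(N)\ge m(N/W)+\dim W$.
\end{proof}

\subsection{Lifting a Lie model}

\begin{lem}\label{lem:lift}
Let $W$ be a central vector group in a nilpotent scaled group $N$. If $N/W$ has a Lie model $\pi_1\colon N/W\to L_1$, then $N$ has a Lie model.
\end{lem}

\begin{proof}
Let $N^*$ be the group of bounded sequences in $N$, with $|(g_i)|=\lim_\omega|g_i|$. It is a nilpotent scaled group. It contains $N$ as the constant sequences, and $W$ is central in it. Define a homomorphism
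\[\rho\colon N^*\to L_1,\qquad\rho((g_i))=\lim\nolimits_\omega\pi_1(g_iW).\]
The image of the $r$-ball of $N^*$ lies between the closures of the $\pi_1$-images of the balls of radii $r/2$ and $2r$ in $N/W$. By (M1) and Lemma \ref{lem:model}(b), $\rho$ is onto, and the quotient metric on $L_1$ is proper and induces its topology. By Lemma \ref{lem:model}(a), $\ker\rho$ is $\alpha$-invariant.

\medskip
\noindent\textbf{Step 1: splitting the kernel.}
Let $U_r$ be generated by the elements of $\ker\rho$ of length at most $r$; it contains $W$. Let $u=(u_i)\in U_r$. For $\omega$-almost all $i$, we have $u_i\in N(2r)$, and $\pi_1(u_iW)$ lies in a fixed compact neighborhood of the identity. By (M3) there are $w_i\in W$ with $|u_iw_i^{-1}|\le R$ for these $i$, where $R$ depends only on $r$. The $w_i$ are bounded, so they have an $\omega$-limit $f(u)\in W$, and $|uf(u)^{-1}|\le R$.

Since $W$ is central, $f(uv)-f(u)-f(v)$ has length at most $3R$. Thus $f\colon U_r\to W\cong\R^d$ is a quasi-morphism. The nilpotent group $U_r$ is amenable, so $f$ is at bounded distance from a homomorphism. This homomorphism is the identity on $W$, and its kernel $O_r$ is bounded. Hence $U_r=W\times O_r$, and $O_r$ consists of the elements of $U_r$ that generate bounded subgroups.

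It follows that $\ker\rho=W\times O$, where $O=\bigcup_rO_r$ is the set of elements of $\ker\rho$ that generate bounded subgroups. The subgroup $O$ is $\alpha$-invariant. It is normal in $N^*$ because $|hgh^{-1}|\le|g|+2|h|$. If $w\in W$, $u\in O$, and $|wu|\le1$, then $u\in O_1$, so $|w|$ is uniformly bounded. By scaling, there is $C$ with
\begin{equation}\label{eq:proj}
|w|\le C|wu|\quad\text{for all }w\in W,\ u\in O.
\end{equation}

\noindent\textbf{Step 2: the Lie group.}
Let $L=N^*/O$ with the quotient pseudo-metric. It is a central extension of $L_1$ by $W$, and $W$ is bi-Lipschitz embedded in it by \eqref{eq:proj}. An element of length $0$ lies in $W$ and so is trivial. Thus $L$ is a metric space.

It is proper. Indeed, given a bounded sequence $g_j$, pass to a subsequence whose images in $L_1$ converge to the image of some $g\in L$. Then $g_j=gw_ju_j$ with $w_j\in W$ and $|u_j|\to0$. The $w_j$ are bounded, so a further subsequence converges.

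Next, conjugation is continuous. Let $g_j\to1$ and $h\in L$, and let $z$ be the limit of a subsequence of the bounded sequence $hg_jh^{-1}$. The image of $z$ in $L_1$ is trivial, so $z\in W$. As $z$ is central, $hg_j^mh^{-1}\to z^m$ along the same subsequence for each $m$. Hence $|z^m|\le2|h|$ for all $m$, and $z=1$.

So $L$ is a locally compact group with closed subgroup $W$ and quotient $L_1$. It has no small subgroups because $W$ and $L_1$ have none. Therefore it is a Lie group \cite{MZ}. It is nilpotent, and it is connected and simply connected because $W$ and $L_1$ are.

\medskip
\noindent\textbf{Step 3: the model.}
Let $\pi\colon N\to L$ be the natural map. Properness of $L$ gives (M1). The group $\pi(N(r))$ contains $W$ and has dense image in $L_1$, which gives (M2).

Suppose $S\subseteq N(r)$ has relatively compact image. By (M3) for $\pi_1$, each $s\in S$ can be written as $w_su_s$ with $w_s\in W$ and $|u_s|$ uniformly bounded. The $w_s$ are then bounded in $L$, and hence in $N$ by \eqref{eq:proj}. This gives (M3).
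\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
We use induction on $m(N)$. If $N(1)$ is bounded, the map to the trivial group is a Lie model. Otherwise, take $N'$ and its central vector group $W$ from Lemma \ref{lem:adjoin}. The completions of $N$ and $N'$ are bi-Lipschitz equivalent, so $N'$ has $(D_n)$ and $m(N')=m(N)$. By Lemma \ref{lem:quotient} and induction, $N'/W$ has a Lie model. By Lemma \ref{lem:lift}, $N'$ has a Lie model $\pi$.

The restriction of $\pi$ to $N$ satisfies (M1) and (M3). Since $N$ is dense in $N'$, Lemma \ref{lem:model}(b) shows that the closure of the image of each ball of $N$ about $1$ is a neighborhood of the identity. This gives (M2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{prop}\label{prop:surjective}
Let $N\le K$ be a nilpotent normal subgroup of $G$ with $G/N$ virtually nilpotent. Let $[X]\in\mc P_\chi(G)$, and let $Y$ be as in Lemma \ref{lem:boundary}. If $No\subseteq Y$ has $(D_n)$ for some $n$, then $X$ is equivalent to some $T(D)\times_\R H(L)$, where $N$ acts on $L$ through a dense group of left translations.
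\end{prop}

\begin{proof}
With $|h|=d(o,ho)$ and $\alpha(h)=tht^{-1}$, the group $N$ is a scaled group with $(D_n)$. Let $\pi\colon N\to L$ be a Lie model. By Lemmas \ref{lem:dense} and \ref{lem:model}(b), the rule $ho\mapsto\pi(h)$ extends to a uniformly continuous $N$-equivariant map $p\colon Y\to L$.

Conjugation by $g\in G$ preserves bounded subsets of $N$, since $g$ is a similarity. So it induces an automorphism $\theta_g$ of $L$, by Lemma \ref{lem:model}(a). From $g(ho)=(ghg^{-1})go$ and continuity we get
\[p(gy)=\theta_g(p(y))\,p(go)\quad\text{for all }y\in Y.\]
As $p$ has dense image, the affine maps $x\mapsto\theta_g(x)p(go)$ define an action of $G$ for which $p$ is equivariant. In this action $t$ fixes $1$, and $h\in N$ is left translation by $\pi(h)$.

The automorphism part of $g$ satisfies $\beta_g(\pi(h))=p(go)^{-1}p(gho)$. For $h\in B_1$ we have $d(go,gho)\le e^{-c\chi(g)}$. So as $\chi(g)\to+\infty$, the image under $\beta_g$ of the neighborhood $\ol{\pi(B_1)}$ shrinks to the identity. The action is therefore contracting.

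Let $d_u(y,y')$ be the infimum of those $r$ for which an $r$-chain in $Y$ joins $y$ to $y'$. This is an ultrametric pseudo-metric with $d_u\le d$, and its completion $D$ is a $\chi$-space.

By Lemma \ref{lem:boundary}(a), it remains to show that a subset of $Y$ is bounded if and only if its images in $D$ and $L$ are bounded. One direction follows from $d_u\le d$ and (M1). Conversely, suppose $d_u(o,y)<r$. Approximating a chain from $o$ to $y$ by points of $No$ shows that $y$ lies in the closure of $N(2r)o$. If moreover $p(y)$ lies in a given compact set, then (M3) bounds $d(o,y)$ in terms of $r$ and that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:embedding}, only surjectivity remains. Choose a finite index normal metanilpotent subgroup of $G$. A sufficiently deep term $N$ of its lower central series is nilpotent, normal in $G$, and contained in $K$, and $G/N$ is virtually nilpotent. If $\asdim X\le n$, then $\asdim(No)\le n$ by Lemma \ref{lem:boundary}(b). Since $t$ is a bijective contracting similarity of $No$, this orbit has $(D_n)$. Now apply Proposition \ref{prop:surjective}.
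\end{proof}

\section{Structure of $\mc F_\chi(G)$: submodules and invariant subspaces}\label{sec:algebra}

From now on $A$ is abelian and $[G,G]\le A\le K$. By Lemma \ref{lem:boundary}(c), the elements of $\mc P_\chi(G)$ and their order are determined by the bounded subsets of $A$.

The extension of $G/A$ by $A$ need not split, but a standard device produces affine actions anyway. Let $j\colon A\to M$ be a map of $\Z[G/A]$-modules, and suppose $1-t$ is invertible on $M$. Since $[gh,t]=g[h,t]g^{-1}[g,t]$, the function $g\mapsto(1-t)^{-1}j([g,t])$ is a cocycle. So
\begin{equation}\label{eq:affine}
y\longmapsto gy+(1-t)^{-1}j([g,t])
\end{equation}
defines an action of $G$ on $M$. In this action $t$ fixes $0$, and $a\in A$ is translation by $j(a)$.

\subsection{Confining subgroups and invariant subspaces}

\begin{proof}[Proof of Theorem \ref{thm:metabelian}, part 1]
A confining subgroup $U$ defines an ultrametric length function
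\[|a|=\inf\{e^{-\chi(g)}:a\in gU\}\]
on $A$, with $|ga|=e^{-\chi(g)}|a|$. The geometric series inverts $1-t$ on the completion $M$, so \eqref{eq:affine} makes $M$ an ultrametric $\chi$-space. A subset of $A$ is $T(M)$-bounded if and only if it lies in some $t^{-m}U$. Hence $U\mapsto[T(M)]$ induces an order-reversing embedding of posets.

Conversely, let $D$ be an ultrametric $\chi$-space. The abelian group $A$ has a dense orbit in $D$ by Lemma \ref{lem:dense}, so each $a\in A$ moves all points by the same distance $|a|$. Conjugation by $g$ multiplies this distance by $e^{-c\chi(g)}$. So $U=\{a:|a|\le1\}$ is a confining subgroup, and it defines the same bounded subsets of $A$ as $T(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metabelian}, part 2]
Suppose $t$ is a contracting linear automorphism of a finite-dimensional real vector space. Then every closed subgroup $S$ with $tS=S$ is a subspace. Indeed, the identity component of $S$ is open in $S$ and $t$-invariant, and each element of $S$ is carried into it by a power of $t$.

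Let $V$ be as in the theorem and $M=(A\otimes\R)/V$. By the previous paragraph, $A$ has dense image in $M$. So \eqref{eq:affine} is a contracting action with a dense orbit, and $[H(M)]\in\mc L_\chi(G)$. A subset of $A$ is $H(M)$-bounded if and only if its image in $M$ is bounded.

If $V'\le V$, then $H(M)\preceq H(M')$. Conversely, suppose $H(M)\preceq H(M')$. The closure of the image of $A$ in $M'\times M$ is a subspace, and its projection to $M'$ is proper, hence injective. So $V'\le V$.

Finally, by Propositions \ref{prop:embedding} and \ref{prop:surjective} with $N=A$, every element of $\mc L_\chi(G)$ has a representative $H(L)$ in which $A$ acts through a dense group of translations. Then $L$ is abelian, so it is a vector space, and $A\otimes\R\to L$ is onto and equivariant for the action $\beta$. Its kernel is the required subspace $V$.
\end{proof}

\subsection{Closed submodules of the completion}

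The next lemma combines digit expansions, as in \cite{ABR}, with a count that does not need $\widehat A$ to be locally compact.

\begin{lem}\label{lem:nakayama}
Suppose $G$ is finitely generated and $A_0/\Lambda_+A_0$ is finite. Write $G/A=(K/A)\times\Gamma$ with $\Gamma\cong\Z^r$, and choose $t$ to map to a member of a basis of $\Gamma$. If $U\supseteq A_0$ is a confining subgroup, then $U\subseteq t^{-b}A_0+tU$ for some $b\ge0$.
\end{lem}

\begin{proof}
Suppose not. Every finitely generated $\Lambda$-submodule of $A$ lies in some $t^{-b}A_0$, so we can choose an infinite sequence $u_1,u_2,\ldots\in U$ with
\begin{equation}\label{eq:independent}
u_i\notin t^{-1}(\Lambda u_1+\dots+\Lambda u_{i-1})+tU.
\end{equation}
Let $\Gamma_m$ be the ball of radius $m$ in $\Gamma$. The constants $C_1,C_2,C_3$ below are independent of $m$ and $k$.

Take the products of the basis elements other than $t$ with exponents in $[0,m)$, and multiply each by the power of $t$ that brings its $\chi$-value into $[0,\chi(t))$. Call the resulting set $F_0$. The set $F=\{t^{3j}q:0\le j<m,\ q\in F_0\}$ has $m^r$ elements and lies in $\Gamma_{C_1m}$. We claim that the $2^{km^r}$ sums
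\begin{equation}\label{eq:sums}
\sum_{i\le k}\ \sum_{q\in F}e_{i,q}\,qu_i,\qquad e_{i,q}\in\{0,1\},
\end{equation}
are distinct modulo $t^{3m}A_0$.

If two of them are congruent, take their difference, let $j$ be least such that a term from $t^{3j}F_0$ occurs, and divide by $t^{3j}$. We obtain $\sum_if_iu_i\in t^3U$, where the $f_i$ are combinations of elements of $F_0$ with coefficients in $\{0,\pm1\}$, not all zero. Let $i$ be largest with $f_i\ne0$. Since $\chi$ is injective on $\Gamma$, we have $f_i=\pm q(1-h)$ with $q\in F_0$ and $h\in\Lambda_+$. Multiplying by $1+h+\dots+h^l$ for large $l$ gives
\[qu_i\in\Lambda u_1+\dots+\Lambda u_{i-1}+t^3U.\]
As $q^{-1}\in t^{-1}\Lambda$, this contradicts \eqref{eq:independent}. The claim follows.

We now bound the number of classes from above. Let $M$ be the $\Z[K/A]$-span of the chosen generators of $A$. It is a Noetherian module, so its finite index submodule $M\cap\Lambda_+A_0$ is finitely generated. Hence there are finite sets $\mc D\subseteq M$ and $S\subseteq\Gamma$, with $\chi>0$ on $S$, such that
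\[M\subseteq\mc D+\sum_{s\in S}sM.\]
For fixed $k$ and large $m$, each sum \eqref{eq:sums} has the form $\sum qa_q$ with $q\in\Gamma_{(C_1+1)m}$ and $a_q\in M$. Proceeding in order of increasing $\chi(q)$, replace $a_q$ by a digit in $\mc D$ and carry the remainder to the positions $qS$. Discard the terms with $\chi(q)\ge3m\chi(t)$, which lie in $t^{3m}A_0$.

Each carry moves a bounded distance in $\Gamma$ and raises $\chi$ by a definite amount. So all positions used lie in $\Gamma_{C_2m}$, and the sums represent at most $e^{C_3m^r}$ classes. Thus $2^k\le e^{C_3}$ for every $k$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metabelian}, part 3]
The statement does not depend on $t$, so choose $t$ as in Lemma \ref{lem:nakayama}. Let $\widehat A_0$ be the kernel of $\widehat A\to A/A_0$. For a closed submodule $J$, the preimage $U_J\le A$ of the open subgroup $J+\widehat A_0$ is a confining subgroup. We have $U_J\le_tU_{J'}$ if and only if $J\subseteq J'+\widehat A_0$. Applying powers of $t$ and using that $J'$ is closed, we see that this holds if and only if $J\subseteq J'$. By part 1, it remains to show that every confining subgroup $U$ is equivalent to some $U_J$.

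After multiplying by a power of $t$, we may assume $U\supseteq A_0$. Let $\widehat U$ be the closure of its image in $\widehat A$. Then $J=\bigcap_mt^m\widehat U$ is a closed submodule, and $U_J\subseteq U$.

Let $u\in U$. By repeated use of Lemma \ref{lem:nakayama}, there are $a_i\in t^{-b}A_0$ with $u-\sum_{i<m}t^ia_i\in t^mU$ for all $m$. The series $\sum_it^ia_i$ converges to some $a\in t^{-b}\widehat A_0$, and $u-a\in t^{m-b}\widehat U$ for all $m$. So $u-a\in J$, and hence $t^bU\subseteq U_J$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:cyclic}}

\begin{proof}
Choose $f\in\Z[t]$ annihilating $A$ with $f(0)\ne0$. Let $[X]\in\mc P_\chi(G)$, and make $A$ a scaled group using Lemma \ref{lem:boundary}. We first show that $A$ is a doubling space.

Choose $l$ with $\lambda^l\le1/10$. Suppose $u_1,\dots,u_k\in B_1$ are more than $1/2$ apart. Comparing the first terms at which they differ shows that the $k^m$ sums $\sum_{j=0}^{m-1}t^{lj}u_{i_j}$ are distinct. Multiply them by a fixed power of $t$. For large $m$, they become combinations of fixed generators of $A$, whose coefficients are polynomials of degree less than $2lm$. The coefficients of these polynomials are bounded by a number $b$ independent of $m$.

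Divide each such polynomial by $f$, starting from the constant term. This makes its first $2lm$ coefficients smaller than $|f(0)|$ in absolute value. It leaves at most $\deg f$ further coefficients, each of absolute value at most $b(1+\|f\|_\infty)^{2lm}$. So the number of sums is at most $C'C^m$, where $C'$ is independent of $m$, and $C$ is independent of both $m$ and the $u_i$. Hence $k\le C$. By scaling, $A$ is doubling.

A doubling space has $(D_n)$ for some $n$: choose a maximal $\delta/2$-separated set, and assign each point to a member of that set within distance $\delta/2$. Propositions \ref{prop:surjective} and \ref{prop:embedding} now give $[X]\in\mc F_\chi(G)$.

The finitely generated abelian group $A_0/tA_0$ is annihilated by $f(0)$, so it is finite, and part 3 of Theorem \ref{thm:metabelian} describes $\mc T_\chi(G)$. The space $A\otimes\R$ is finite-dimensional, and $E$ has a unique $t$-invariant complement $E'$. The subspaces $V$ in part 2 are the invariant subspaces that contain $E'$. These correspond to the invariant subspaces of $E$.
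\end{proof}

\end{document}
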